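\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ann}{\operatorname{Ann}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}

\title{Percolation at the Critical Value on Star-Like Graphs with Three Arms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that critical bond percolation on three half-planes glued along a
line has an infinite cluster, provided that the edges of this line are open
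with probability close enough to one. Two half-planes never suffice.
Duminil-Copin, Garban and Tassion proved that four do, and expected four to be
optimal. The case of three is borderline: we show that the radius of a finite
cluster has a tail of order $1/\log n$, and that the jump of the percolation
probability is followed by a singularity of order $1/|\log(p-p_c)|$.
Consequently, three is the least number of arms of a star-like graph $G$ for
which $G\times\ZZ$ percolates at its critical value.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $S_N$ be the star graph formed from $N$ copies of $\ZZ_+=\{0,1,\dotsc\}$
by identifying their endpoints to one vertex $\cO$. The Cartesian product
$\BB_N=S_N\times\ZZ$ is the \emph{book} with $N$ pages. It consists of $N$
half-planes, the \emph{pages}, which share the \emph{spine}
$\{\cO\}\times\ZZ$. Under the measure $\PP_{p,s}$ the edges of $\BB_N$ are open
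independently, with probability $s$ on the spine and $p$ elsewhere. Write
$\cC$ for the open cluster of $(\cO,0)$, and
\begin{equation}
\theta_N(p,s)=\PP_{p,s}(\cC\text{ is infinite}).
\end{equation}
In each page we use coordinates $(t,y)\in\ZZ\times\ZZ_+$, the spine being
$y=0$, and we let $\rad\cC$ be the supremum of $\max(|t|,y)$ over $\cC$.

A junction does not move the critical value. Bj\"ornberg~\cite{bjo} proved
this for the quantum Ising model on star graphs, and more generally on
\emph{star-like} graphs $G$ (Definition~\ref{def:star}), and noted that the
same holds for percolation and for the Ising model on $G\times\ZZ$. For the
book, whatever the values of $N$ and $s\in(0,1)$, one has $\theta_N(p,s)=0$ if
$p<\frac12$ and $\theta_N(p,s)>0$ if $p>\frac12$; see~\cite{dgt}. A junction
can, however, change what happens \emph{at} the critical value. Our main
result determines how many arms are needed for this.

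\begin{theorem}\label{thm:three}
There is $s_0<1$ such that $\theta_3(\frac12,s)>0$ for all $s\geq s_0$.
\end{theorem}

The infinite cluster exists only by a logarithmic margin, as the next result
shows.

\begin{theorem}\label{thm:log}
Let $N=3$ and $s\in[s_0,1)$. There are $c,C\in(0,\infty)$, depending on $s$,
such that for all $n\geq2$ and $0<\delta\leq\frac14$,
\begin{gather}
\frac{c}{\log n}\leq\PP_{1/2,s}(n\leq\rad\cC<\infty)\leq\frac{C}{\log n},
\label{eq:tail}\\
\frac{c}{|\log\delta|}\leq
\theta_3(\tfrac12+\delta,s)-\theta_3(\tfrac12,s)\leq\frac{C}{|\log\delta|}.
\label{eq:near}
\end{gather}
\end{theorem}

Order along the spine of a critical book was predicted for the Ising model by
Cardy~\cite{cardy} and by Igl\'oi, Turban and Berche~\cite{itb}, and
Grassberger~\cite{gra} reported a discontinuous transition in simulations of
percolation on books. The closest rigorous work is that of Duminil-Copin,
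Garban and Tassion~\cite{dgt}. For the random-cluster model with
cluster-weight $q$ they introduced the least number $N^*(q)$ of pages for which
some $s<1$ gives an infinite cluster at criticality. They proved that
$N^*(2)=3$ and that $N^*(q)=2$ for $2<q<4$. For percolation they proved that
$3\leq N^*(1)\leq4$ (for the lower bound see also Zhang~\cite{zhang}), and
stated the expectation that $N^*(1)=4$. Theorem~\ref{thm:three} shows that
\[
N^*(1)=3,
\]
so this expectation is false.

The difficulty is as follows. A closed edge of the spine separates the book up
to distance $n$ if it emits a dual path of that length in each page. This has
probability of order $n^{-N/3}$. The multi-scale argument of~\cite{dgt} needs
$N/3>1$. When $N=3$, the expected number of such edges in an interval of
length $n$ does not decay, and the expected number of pairs of them enclosing
the origin diverges. In the corresponding borderline case of one-dimensional
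$1/|x-y|^2$ percolation there is no infinite cluster, by a theorem of Aizenman
and Newman~\cite{an}. We show that in the book the separating edges are so
clustered that the probability of finding one decays like $1/\log n$, and that
more complicated ways of separating the book do not spoil this.

We also prove Theorem~\ref{thm:three} for site percolation with triangular
pages (Theorem~\ref{thm:tri}). Our results do not decide whether
$\theta_3(\frac12,\frac12)>0$. They do give star-like graphs $G$ with three
arms for which \emph{homogeneous} critical percolation on $G\times\ZZ$ has an
infinite cluster (Theorem~\ref{thm:main}).

\section{Background and notation}\label{sec:background}

The following class of graphs was introduced in~\cite{bjo}.

\begin{definition}\label{def:star}
An infinite, connected, locally finite planar graph is \emph{star-like} if all
but finitely many of its vertices have degree at most two.
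\end{definition}

Such a graph consists of a finite connected \emph{core} and finitely many
copies of $\ZZ_+$, the \emph{arms}, each attached to the core by one edge.

Unless stated otherwise we work on $\BB_3$ with $p=\frac12$, and write
$\eps=1-s$ and $\PP=\PP_{1/2,s}$. The letters $c,C$ denote positive constants
which may change from line to line. They do not depend on $\eps$, except in
Section~\ref{sec:log}. We write $X\asymp Y$ if $cY\leq X\leq CY$.

Label each face of a page by its lower left corner $(t,y)$. Two adjacent faces
of the same page are joined by a \emph{dual edge} if the edge between them is
closed. A \emph{dual path} or \emph{dual cluster} always lies in a single
page. The dual edges form three independent copies of critical bond
percolation on $\ZZ\times\ZZ_+$. An integer $t$ is a \emph{death} if the spine
edge from $t$ to $t+1$ is closed. Deaths occur independently with probability
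$\eps$, and independently of the dual edges. We identify the integer $t$ with
the face $(t,0)$ of each page, so that a death belongs to three dual clusters.

We call an event \emph{increasing} if it is preserved by adding dual edges and
deaths. By the Harris inequality, increasing events are positively correlated.
Events determined by the dual edges and deaths within disjoint sets of faces
are independent.

For integers $x$ and $1\leq r<R$, define the \emph{box} and the \emph{annulus}
\[
\La(x,r)=\{(t,y):\max(|t-x|,y)\leq r\},\qquad
\Ann(x;r,R)=\La(x,R)\setminus\La(x,r).
\]
These are sets of faces, taken in all three pages. Let $\partial\La(x,r)$ be
the set where $\max(|t-x|,y)=r$. A \emph{crossing} of $\Ann(x;r,R)$ is a dual
path in it from $\partial\La(x,r+1)$ to $\partial\La(x,R)$. A
\emph{half-circuit} is a dual path in it which joins the bottom row on the
left of $x$ to the bottom row on the right of $x$. A half-circuit meets every
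path in its page from $\La(x,r)$ to $\partial\La(x,R)$.

\begin{proposition}\label{prop:arms}
The following hold in each page, for all $1\leq r<R$.
\begin{itemize}
\item[(a)] If $R\geq 11r/9$, then $\Ann(x;r,R)$ contains a half-circuit with
probability at least $c$.
\item[(b)] The probability that $\Ann(x;r,R)$ has a crossing is
$\asymp(r/R)^{1/3}$. The probability of a dual path from $x$ to
$\partial\La(x,R)$ is $\asymp R^{-1/3}$.
\item[(c)] The probability that $\Ann(x;r,R)$ has two crossings which are not
joined by a dual path within it is at most $C(r/R)^2$.
\end{itemize}
\end{proposition}

Part (a) is the Russo--Seymour--Welsh (\textsc{rsw}) theorem. In (c) the two
crossings are separated by an open path, so this is the universal three-arm
estimate in the half-plane; see \cite[Theorem~24]{nolin}, and \cite{dmt} for
the square lattice. Part (b) is deduced from a known exact formula in
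Section~\ref{sec:onearm}.

Since the book is not planar, finite clusters are not described by dual
circuits. We use a parity condition instead.

\begin{definition}
A \emph{cut} is a finite set $D$ of deaths such that every dual cluster, in
every page, contains an even number of points of $D$. It is \emph{minimal} if
it is non-empty and no non-empty proper subset of it is a cut.
\end{definition}

A cut has even size. Removing a cut from a larger cut leaves a cut, so every
cut is a disjoint union of minimal ones.

\begin{lemma}\label{lem:cut}
\begin{itemize}
\item[(a)] If $D$ is a cut and the spine vertices $x<x'$ are joined by an open
path, then $|D\cap[x,x')|$ is even.
\item[(b)] If $\cC$ is finite, there is a minimal cut $D$ such that
$\min D<x\leq\max D$ for every spine vertex $x$ of $\cC$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) In each page, join the points of $D$ in pairs by dual paths. Let $\Gamma$
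consist of the edges crossed an odd number of times by these paths, together
with the spine edges corresponding to $D$. All edges of $\Gamma$ are closed,
and each face has an even number of them on its boundary. Every cycle of the
book is a sum of faces modulo two, so every closed walk uses $\Gamma$ an even
number of times. Apply this to the open path from $x$ to $x'$ followed by the
segment of the spine from $x'$ to $x$.

(b) Let $D_0$ be the set of $t$ such that exactly one of the spine vertices
$t,t+1$ lies in $\cC$. In a given page, the dual edges crossing the edge
boundary of $\cC$ form a finite graph whose vertices of odd degree are exactly
the points of $D_0$. Each component of this graph has an even number of such
vertices, so $D_0$ is a cut. It has an odd number of negative points. Hence so
does one of the minimal cuts $D$ into which it decomposes. By (a), $D$ has an
odd number of points less than $x$ for every spine vertex $x\in\cC$. Since
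$|D|$ is even, the claim follows.
\end{proof}

\section{The critical point}\label{sec:critical}

Theorem~\ref{thm:three} leads to the following statement about homogeneous
percolation.

\begin{theorem}\label{thm:main}
For every star-like graph $G$, bond percolation on $G\times\ZZ$ has critical
value $\frac12$. If $G$ has at most two arms, there is almost surely no
infinite cluster at the critical value. For every $N\geq3$ there is a
star-like tree with $N$ arms for which there almost surely is one.
\end{theorem}

Only the last assertion is new. The proof of Theorem~\ref{thm:three} runs as
follows. Let $a_k$ be the probability that an interval of length of order
$100^k$ contains an odd set of deaths which separates the book locally. By
Proposition~\ref{prop:arms}(b), a first moment bound carries $a_k$ from one
scale to any later one, up to a constant factor. There are two corrections.
Counting only the \emph{leftmost} separating set gains a factor $1-ca_k$ at
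each intermediate scale $k$, by the Harris inequality. On the other hand, a
separating set may consist of several distant pieces. Parity and
Proposition~\ref{prop:arms}(c) show that this contributes only at third order.
In effect
\[
a_{k+1}-a_k\approx-ca_k^2+Ca_k^3,
\]
so that $a_k$ is of order $1/k$ when $\eps$ is small. Enclosing the origin
requires two separations, and $\sum a_k^2$ converges.

The use of a multi-scale analysis along the spine follows~\cite{dgt}. The
sorting of sets of deaths by scale and parity is in the spirit of the contour
argument of Fr\"ohlich and Spencer~\cite{fs}.

\subsection{One arm in the half-plane}\label{sec:onearm}

We need the one-arm estimate up to constants, and not only its exponent. Our
starting point is the following result on diagonal strips. Let $L$ be odd.
Consider the graph on $\{(t,j):t+j\text{ odd},\ 0\leq j\leq L\}$ with edges
from $(t,j-1)$ to $(t\pm1,j)$, each open with probability $\frac12$. Then
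\begin{equation}\label{eq:ip}
\text{the probability that $(0,1)$ is joined to level $L$ is }\asymp L^{-1/3}.
\end{equation}
This probability is the boundary passage probability $P_b$ of Ikhlef and
Ponsaing~\cite{ip}, who found an exact formula for it and obtained its
asymptotics. See Zhou~\cite{zhou} for a proof which repairs an interpolation
step in~\cite{ip}.

Our pages are bounded by a lattice axis and not by a diagonal, so we include
the passage from one to the other. It combines two known tools, the track
exchanges of Grimmett and Manolescu~\cite{gm} and the exchange relations for
the loop model used in~\cite{ip}.

\begin{lemma}\label{lem:axis}
In critical bond percolation on $\ZZ\times\ZZ_+$, the probability that $(0,0)$
is joined to $\ZZ\times\{n\}$ is $\asymp n^{-1/3}$.
\end{lemma}

\begin{proof}
For $\alpha\in[-\frac\pi4,\frac\pi4]^L$ consider the points
\[
v(t,j)=t+\ii\,(e^{\ii\alpha_1}+\dots+e^{\ii\alpha_j}),
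\qquad t\in\ZZ,\quad0\leq j\leq L.
\]
They are the corners of a tiling of a strip by $L$ rows of rhombi. Let
$S(\alpha)$ be the graph whose vertices are the $v(t,j)$ with $t+j$ odd and
whose edges are the diagonals of rhombi joining them. A diagonal opposite an
angle $\vartheta$ is open with the isoradial probability $p_\vartheta$, where
\[
\frac{p_\vartheta}{1-p_\vartheta}
=\frac{\sin((\pi-\vartheta)/3)}{\sin(\vartheta/3)} .
\]
Thus $p_{\pi/2}=\frac12$, and along row $j$ the probabilities alternate
between $p_{\pi/2+\alpha_j}$ and $p_{\pi/2-\alpha_j}$. Identify level $L$ to a
single vertex. Let $h(\alpha)$ and $h'(\alpha)$ be the probabilities that
$v(1,0)$ and $v(0,1)$, respectively, are joined to it. The neighbours of
$v(1,0)$ are $v(0,1)$ and $v(2,1)$, so $h\asymp h'$.

We use two facts from~\cite{gm}. First, retiling a hexagon made of three
rhombi (the star--triangle move) preserves the law of the connections between
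all vertices other than its centre. Second, these graphs satisfy \textsc{rsw}
estimates uniformly in $\alpha$ \cite[Theorem~3.1]{gm}.

\emph{Step 1: $h(\alpha)\asymp L^{-1/3}$ uniformly in $\alpha$, for odd $L$.}
Suppose $\alpha_j>\alpha_{j+1}$. The part $t\leq m$ of the tiling then has a
notch at $v(m,j)$, into which fits a rhombus $\varrho$ with sides
$\ii e^{\ii\alpha_j}$ and $\ii e^{\ii\alpha_{j+1}}$. Insert $\varrho$, and
continue the tiling to the right with rows $j$ and $j+1$ interchanged. One
star--triangle move, centred at $v(m,j)$, replaces $m$ by $m-1$. So the
probability that $v(1,0)$ is joined to level $L$ does not depend on $m$. This
event is determined by the edges between the nearest completely closed columns
on either side, so we may let $m\to\pm\infty$. It follows that $h$ is a
symmetric function of $\alpha$.

If $\alpha,\alpha'$ both have length $L$, then
$h(\alpha)\geq h(\alpha,\alpha')\geq c\,h(\alpha)$. Indeed, by \textsc{rsw}
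and the Harris inequality, a path to level $L$ can be extended to level $2L$
using a half-circuit around $v(1,0)$ and a vertical crossing. Taking
$\alpha'=0$ we get $h(\alpha)\asymp h(\alpha,0)=h(0,\alpha)\asymp h(0)$, and
\eqref{eq:ip} applies.

\emph{Step 2: an exact identity.} Let $L=2n+1$. For
$\beta\in\{\pm\frac\pi4\}^L$, let $\Psi(\beta)$ be the law of the partition of
$v(0,1),v(0,3),\dotsc,v(0,L)$ into open clusters of the part $t\leq0$ of
$S(\beta)$. It has two properties.
\begin{itemize}
\item[(i)] $\Psi(\beta)$ is unchanged if the sign of $\beta_1$ or of $\beta_L$
is reversed. Indeed the edges of the first row come in pairs in series, those
of the last row come in pairs in parallel, and the reversal swaps the two
probabilities within each pair.
\item[(ii)] If $\beta_j>\beta_{j+1}$, then interchanging $\beta_j$ and
$\beta_{j+1}$ has the same effect on $\Psi(\beta)$ as adding the diagonal of
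the square $\varrho$ at $t=0$, open with probability $\frac12$. This follows
by sliding $\varrho$ to $-\infty$. For odd $j$ the diagonal leads from
$v(0,j)$ to a new vertex which takes its place. For even $j$ it joins
$v(0,j-1)$ to $v(0,j+1)$.
\end{itemize}
Take $\alpha=(\frac\pi4,-\frac\pi4,\dotsc,\frac\pi4)$. Applying (ii) at all
odd $j<L$, and then (i), turns $\Psi(\alpha)$ into $\Psi(-\alpha)$. Applying
(ii) at all even $j$, and then (i), turns $\Psi(-\alpha)$ back into
$\Psi(\alpha)$. These two operations add, respectively, a layer of horizontal
edges and a layer of vertical edges of the strip $\ZZ\times\{0,\dotsc,n\}$
with its top row identified to a point. The resulting Markov chain on
partitions has a unique stationary law, since a whole horizontal layer may be
closed.

Hence $\Psi(\alpha)$ and $\Psi(-\alpha)$ are the laws of the partitions of the
column $\{0\}\times\{0,\dotsc,n\}$ induced by the left half of that strip,
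respectively with and without the edges of the column. The right half of
$S(\alpha)$ is the mirror image of the left half of $S(-\alpha)$. Putting the
two halves together, we find that the probability in the lemma equals
$h'(\alpha)$.
\end{proof}

Proposition~\ref{prop:arms}(b) follows from Lemma~\ref{lem:axis} by the usual
\textsc{rsw} gluing, which shows that one-arm probabilities are
quasi-multiplicative and that reaching height $R$ and reaching distance $R$
have comparable probabilities.

\subsection{Fragments of cuts}\label{sec:fragments}

We now describe how a minimal cut looks inside a box $\La$. The \emph{clusters
of $\La$} are the components, in any of the three pages, of the graph of dual
edges with both ends in $\La$.

\begin{definition}
A set $D$ of deaths in a box $\La$ is
\begin{itemize}
\item a \emph{$\La$-cut} if every cluster of $\La$ contains an even number of
points of $D$;
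\item a \emph{partial $\La$-cut} if this holds for every cluster of $\La$
which avoids $\partial\La$;
\item a \emph{$\La$-fragment} if it is a partial $\La$-cut and none of its
non-empty subsets is a $\La$-cut.
\end{itemize}
\end{definition}

Let $\La'\subseteq\La$ be boxes. A cluster of $\La'$ which avoids
$\partial\La'$ is an entire dual cluster and avoids $\partial\La$. Also, a
$\La'$-cut is both a $\La$-cut and a cut. This gives the following
\emph{restriction property}. If $D$ is a partial $\La$-cut, or a
$\La$-fragment, then $D\cap\La'$ is a partial $\La'$-cut, or a
$\La'$-fragment, respectively. If $D$ is a minimal cut not contained in
$\La'$, then $D\cap\La'$ is a $\La'$-fragment.

Put $r_k=100^k$. For $x\in\ZZ$ and $k\geq0$ define three events.
\begin{itemize}
\item $F_k(x)$: some $\La(x,5r_k)$-fragment meets $[x-r_k,x+r_k]$.
\item $A_k(x)$: some partial $\La(x,4r_k)$-cut of odd size is contained in
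$[x-2r_k,x+2r_k]$.
\item $E_k(x)$: some non-empty $\La(x,4r_k)$-fragment of even size is
contained in $[x-2r_k,x+2r_k]$.
\end{itemize}
Let $f_k,a_k,e_k$ be their probabilities, and set $f_{-1}=\eps$. All three
events are determined by $\La(x,5r_k)$. The event $A_k(x)$ is increasing,
because after adding dual edges a cluster which avoids the boundary is a union
of former clusters which avoid it.

Write $[u]_k$ for a multiple of $r_k$ nearest to $u$. We shall repeatedly use
the following consequence of the restriction property.
\begin{itemize}
\item[$(*)$] If $u$ belongs to a $\La$-fragment and $\La(u,6r_k)\subseteq\La$,
then $F_k([u]_k)$ occurs. If $|u-v|>11r_k$, then $\La([u]_k,5r_k)$ and
$\La([v]_k,5r_k)$ are disjoint.
\end{itemize}

\begin{lemma}\label{lem:fe}
For all $l\geq1$,
\begin{align}
f_l&\leq a_l+e_l+Cf_{l-1}^2,\label{eq:f}\\
e_l&\leq C\sum_{k=0}^l100^{k-l}f_{k-1}^2.\label{eq:e}
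\end{align}
\end{lemma}

\begin{proof}
Let $D$ be a fragment witnessing $F_l(0)$. Take $u\in D\cap[-r_l,r_l]$ and
put $D'=D\cap[-4r_l,4r_l]$. If some $v\in D'$ has $|u-v|>11r_{l-1}$, then by
$(*)$ two events $F_{l-1}$ occur in disjoint boxes. There is a bounded number
of choices for the boxes, so this has probability at most $Cf_{l-1}^2$.
Otherwise $D'$ is a non-empty $\La(0,4r_l)$-fragment contained in
$[-2r_l,2r_l]$, and $A_l(0)$ or $E_l(0)$ occurs. This proves~\eqref{eq:f}.

Now let $D$ witness $E_l(0)$, with least point $u$ and greatest point $v>u$.
Let $k\geq0$ be least such that $v-u\leq11r_k$, so that $k\leq l$, and put
$z=[u]_k$. Then $D\subseteq\La(z,12r_k)$. If $k\geq1$, then by $(*)$ two
events $F_{k-1}$, centred at multiples of $r_{k-1}$, occur in disjoint boxes
inside $\La(z,14r_k)$. If $k=0$, there are two deaths in that box. For given
$k$ and $z$, this is an event determined by $\La(z,14r_k)$, of probability at
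most $Cf_{k-1}^2$.

Suppose that $k<l$. Then $D$ is a $\La(z,r_l)$-fragment, so some cluster of
$\La(z,r_l)$ contains an odd number of its points. As $|D|$ is even, a second
cluster in the same page does too. Both clusters must meet
$\partial\La(z,r_l)$. So the event of Proposition~\ref{prop:arms}(c) occurs in
$\Ann(z;14r_k,r_l)$ in some page. It is independent of the previous event and
has probability at most $C(r_k/r_l)^2$. For each $k\leq l$ there are at most
$Cr_l/r_k$ choices of $z$, and~\eqref{eq:e} follows.
\end{proof}

Next we attach an odd partial cut to a half-circuit. For $k\geq1$, let
$R_k^\pm(x)$ be the event that $A_k(x\pm10r_k)$ occurs and that each page
contains a half-circuit $\gamma$ in $\Ann(x\pm10r_k;2r_k,4r_k)$ and a
half-circuit $\gamma'$ in $\Ann(x;9r_k,11r_k)$.

\begin{lemma}\label{lem:rival}
The event $R_k^\pm(x)$ is increasing, is determined by $\Ann(x;5r_k,14r_k)$,
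and has probability at least $ca_k$. On this event, let $D'$ witness
$A_k(x\pm10r_k)$, and let $\La$ be a box containing $\La(x,14r_k)$, or the
whole book. Then in each page, every cluster of $\La$ other than that of
$\gamma'$ contains an even number of points of $D'$.
\end{lemma}

\begin{proof}
The probability bound follows from Proposition~\ref{prop:arms}(a) and the
Harris inequality. Put $\La'=\La(x\pm10r_k,4r_k)$. The path $\gamma'$ has one
end in $\La(x\pm10r_k,2r_k)$ and the other outside $\La'$, so it meets
$\gamma$. A cluster of $\La'$ with an odd number of points of $D'$ reaches
$\partial\La'$. It therefore meets $\gamma$, and is joined to $\gamma'$ in
$\La$. Since every cluster of $\La$ intersects $\La'$ in a union of clusters
of $\La'$, the claim follows.
\end{proof}

The next lemma is the central step. For fixed $j$, the events $R_k^-$ provide
the exponential factor which a first moment bound would miss.

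\begin{lemma}\label{lem:key}
There are constants $c_1,C_1$ such that for all $2\leq j<l$,
\begin{equation}\label{eq:a}
a_l\leq C_1a_j\exp\Big(-c_1\sum_{j<k<l}a_k\Big)
+C_1\sum_{k=j-1}^{l-1}\big(f_{k-1}^3+e_kf_k\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\La=\La(0,4r_l)$ and $I=[-2r_l,2r_l]$, and suppose that $A_l(0)$ occurs.
Among the partial $\La$-cuts of odd size contained in $I$, consider those
whose greatest point is least, and let $D$ be one of these of least size.
Then $D$ is a $\La$-fragment, since removing a non-empty $\La$-cut from it
would give a better choice. As $|D|$ is odd, in each page some cluster of
$\La$ contains an odd number of points of $D$. Therefore
\begin{equation}\label{eq:arms}
\text{each page contains a dual path in $\La$ from $D$ to $\partial\La$.}
\end{equation}
Let $u=\min D$ and $v=\max D$.

\emph{Case 1: $v-u>12r_{j-1}$.} Define $k$ by $12r_k<v-u\leq12r_{k+1}$, so
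that $j-1\leq k\leq l-1$. If $D$ has a point at distance more than $11r_{k-1}$
from both $u$ and $v$, then by $(*)$ three events $F_{k-1}$ occur in disjoint
boxes. Otherwise $D$ is the union of two non-empty sets, one within distance
$r_k$ of $[u]_k$ and the other within distance $r_k$ of $[v]_k$. The boxes
$\La([u]_k,5r_k)$ and $\La([v]_k,5r_k)$ are disjoint and lie in $\La$. One of
the two sets has even size. By the restriction property, $E_k$ occurs at one
of $[u]_k,[v]_k$ and $F_k$ occurs at the other.

With $z=[u]_{k+1}$, all these boxes lie in $\La(z,14r_{k+1})$, and for given
$k$ and $z$ there is a bounded number of choices for them. We thus obtain an
event determined by $\La(z,14r_{k+1})$, of probability at most
$C(f_{k-1}^3+e_kf_k)$. If $k+1<l$, then by~\eqref{eq:arms} the annulus
$\Ann(z;14r_{k+1},r_l)$ also has a crossing in each of the three pages. This is
an independent event, of probability at most $Cr_{k+1}/r_l$ by
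Proposition~\ref{prop:arms}(b). There are at most $Cr_l/r_{k+1}$ choices of
$z$. So the probability of Case~1 is bounded by the second term
of~\eqref{eq:a}.

\emph{Case 2: $v-u\leq12r_{j-1}$.} Put $z=[u]_j$, so that
$D\subseteq[z-r_j,z+r_j]$. Let $U(z)$ be the event that $A_j(z)$ occurs and
that each page contains a dual path from $\La(z,4r_j)$ to $\partial\La$. It
occurs by the restriction property and~\eqref{eq:arms}. It is increasing, and
by independence and Proposition~\ref{prop:arms}(b),
\[
\PP(U(z))\leq Ca_j\,r_j/r_l .
\]

Let $m=m(z)$ be the least $k\in\{j+1,\dotsc,l-1\}$ with $z-12r_k<-2r_l$, and
put $m=l$ if there is none. We claim that $R_k^-(z)$ fails whenever $j<k<m$.
Suppose that it occurs, and let $D'$ be as in Lemma~\ref{lem:rival}. Note that
$\La(z,14r_k)\subseteq\La$. In each page the half-circuit $\gamma'$ meets the
path in~\eqref{eq:arms}, so its cluster in $\La$ meets $\partial\La$. By
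Lemma~\ref{lem:rival}, $D'$ is therefore a partial $\La$-cut. It has odd size
and is contained in $[z-12r_k,z-8r_k]$, which lies in $I$ and strictly to the
left of $D$. This contradicts the choice of $D$.

For fixed $z$ the events $R_k^-(z)$ are increasing, and they are independent
because the annuli $\Ann(z;5r_k,14r_k)$ are disjoint. By the Harris
inequality, the probability of Case~2 with a given $z$ is at most
\[
\PP(U(z))\prod_{j<k<m}\big(1-\PP(R_k^-(z))\big)
\leq Ca_j\frac{r_j}{r_l}\exp\Big(-c_1\sum_{j<k<m}a_k\Big),
\]
where we may take $c_1\leq1$. At most $Cr_m/r_j$ of the possible $z$ have
$m(z)=m$. Since $\exp(c_1a_k)\leq3$, summing over $z$ gives at most
\[
Ca_j\exp\Big(-c_1\sum_{j<k<l}a_k\Big)\sum_{m\leq l}(3/100)^{l-m},
\]
which is bounded by the first term of~\eqref{eq:a}.
\end{proof}

We now solve these inequalities.

\begin{proposition}\label{prop:decay}
There is $K<\infty$ with the following property. For every sufficiently large
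integer $J$, if $\eps$ is small enough in terms of $J$, then for all $k\geq0$,
\[
a_k\leq b_k\quad\text{and}\quad f_k\leq2b_k,
\qquad\text{where }b_k=\frac{K}{\max(k,J)}.
\]
\end{proposition}

\begin{proof}
Choose $K$ so that $2C_1\exp(-c_1K/(6C_1))\leq\frac12$. Let $J\geq6$ be large
in terms of $K$, as required below. The events $A_k(0)$ and $F_k(0)$ both need
a death in $[-2r_k,2r_k]$. So for small enough $\eps$ the bounds hold for all
$k\leq2J$, and also $f_{-1}\leq2b_{-1}$.

Let $l>2J$, and assume the bounds for all $k<l$. Since
$b_{i-1}\leq(k-i+2)b_k$ for $0\leq i\leq k$, inequality~\eqref{eq:e} gives
\begin{equation}\label{eq:ebound}
e_k\leq Cb_k^2\qquad(1\leq k\leq l).
\end{equation}
Put $j_0=\lceil l/2\rceil$. We have $b_k\leq3b_l$ for $k\geq j_0-2$. Hence for
$j_0\leq j<l$ the second term of~\eqref{eq:a} is at most
$Clb_l^3=CK^2b_l/l$, which is at most $b_l/2$ if $J$ is large.

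Suppose that $a_l>b_l$. Then~\eqref{eq:a} gives
\begin{equation}\label{eq:contra}
\frac{b_l}2<C_1a_j\exp\Big(-c_1\sum_{j<k<l}a_k\Big)\qquad(j_0\leq j<l).
\end{equation}
In particular $a_j>b_l/(2C_1)$ for all these $j$, and so
\[
\sum_{j_0<k<l}a_k\geq\frac l3\cdot\frac{K}{2C_1l}=\frac K{6C_1}.
\]
As $a_{j_0}\leq b_{j_0}\leq2b_l$, inequality~\eqref{eq:contra} with $j=j_0$
now contradicts the choice of $K$. Thus $a_l\leq b_l$. Finally \eqref{eq:f}
and~\eqref{eq:ebound} give $f_l\leq b_l+Cb_l^2$, which is at most $2b_l$ if
$J$ is large.
\end{proof}

\subsection{Proof of the main result}\label{sec:mainproof}

For $k\geq0$, let $W_k$ be the event that there is a minimal cut $D$ with
\[
\min D<0\leq\max D\qquad\text{and}\qquad11r_k<\diam D\leq11r_{k+1}.
\]
Let $u,v$ be the extreme points of such a $D$. The boxes $\La([u]_k,5r_k)$ and
$\La([v]_k,5r_k)$ are disjoint, and neither contains all of $D$. By the
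restriction property, $F_k([u]_k)$ and $F_k([v]_k)$ both occur. There is a
bounded number of choices for $[u]_k$ and $[v]_k$, so
\begin{equation}\label{eq:W}
\PP(W_k)\leq Cf_k^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
If $\cC$ is finite, then by Lemma~\ref{lem:cut}(b) either some $W_k$ occurs or
there is a death in $[-11,11]$. By \eqref{eq:W} and
Proposition~\ref{prop:decay},
\begin{equation}\label{eq:final}
\PP(\cC\text{ is finite})\leq23\eps+C\sum_{k\geq0}b_k^2
\leq23\eps+\frac{CK^2}{J}.
\end{equation}
Fix $J$ large, and then $\eps_0>0$ small, so that Proposition~\ref{prop:decay}
applies and the right side is less than $1$ for all $\eps\leq\eps_0$. Take
$s_0=1-\eps_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $G\times\ZZ$ contains a half-plane, so it percolates for
$p>\frac12$. Contracting each copy of the core of $G$ to a point can only help
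connections, and for $p\leq\frac12$ it produces a book with some spine
parameter $s<1$. That book does not percolate if $p<\frac12$, nor if
$p=\frac12$ and $N\leq2$; see~\cite{dgt,zhang}.

For the last assertion, let $G$ be the star $S_N$ with $2m$ leaves attached to
$\cO$. Each leaf provides a path of length three from $(\cO,t)$ to
$(\cO,t+1)$. Use $m$ of the leaves for even $t$ and the other $m$ for odd $t$,
so that all these paths are edge-disjoint. At $p=\frac12$, consecutive spine
vertices are then joined through them independently with probability
$1-(7/8)^m$, which exceeds $s_0$ for large $m$. Theorem~\ref{thm:three} and
the zero--one law complete the proof.
\end{proof}

\subsection{Logarithmic corrections}\label{sec:log}

In this subsection $s\in[s_0,1)$ is fixed, and constants may depend on it. We
first show that Proposition~\ref{prop:decay} gives the correct order.

\begin{lemma}\label{lem:lower}
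For all $k\geq1$ we have $a_k\geq c/k$.
\end{lemma}

\begin{proof}
Put $r=r_k$. Let $Z$ count the deaths $x\in[-r,r]$ which are joined to
$\partial\La(0,4r)$ by a dual path in each page. For any such $x$, the set
$\{x\}$ witnesses $A_k(0)$. By Proposition~\ref{prop:arms}(b), $\EE Z\asymp1$.

If $x,x'$ are both counted and $|x-x'|=d\geq1$, then in each page there are
dual paths from $x$ and from $x'$ to distance of order $d$, in disjoint boxes,
and a crossing of $\Ann(x;2d,3r)$ when $2d<3r$. This has probability at most
\[
C\big(d^{-2/3}(d/r)^{1/3}\big)^3=\frac{C}{dr}.
\]
Hence $\EE Z^2\leq C\log r\leq Ck$, and
$a_k\geq\PP(Z>0)\geq(\EE Z)^2/\EE Z^2\geq c/k$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:tail}]
For the upper bound we may assume that $n$ is large. Suppose that
$n\leq\rad\cC<\infty$. If all spine vertices of $\cC$ lie in
$[-\sqrt n,\sqrt n]$, then some page contains an open path, without spine
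edges, from this interval to distance $n$. By \textsc{rsw} this has
probability at most $Cn^{-c}$. Otherwise the minimal cut of
Lemma~\ref{lem:cut}(b) has diameter at least $\sqrt n$, so $W_k$ occurs for
some $k\geq c\log n$. By \eqref{eq:W} and Proposition~\ref{prop:decay}, this
has probability at most $C/\log n$.

For the lower bound, put $H_k=R_k^-(0)\cap R_k^+(0)$. By the Harris inequality
and Lemmas~\ref{lem:rival} and~\ref{lem:lower}, $\PP(H_k)\geq c/k^2$. On $H_k$
let $D^-,D^+$ be the two odd sets given by Lemma~\ref{lem:rival}. In each
page, every dual cluster other than that of $\gamma'$ contains an even number
of points of $D^-\cup D^+$. The total number of points is even, so
$D^-\cup D^+$ is a cut. By Lemma~\ref{lem:cut}(a), $\cC$ then has finitely
many spine vertices. A single critical half-plane does not percolate, so $\cC$
is almost surely finite on $H_k$.

Let $k_0$ be least with $r_{k_0}\geq n$. The events $H_k$, $k\geq k_0$, and
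the event $\{\rad\cC\geq n\}$ are independent. Therefore
\[
\PP(n\leq\rad\cC<\infty)\geq\theta_3(\tfrac12,s)
\Big(1-\prod_{k\geq k_0}(1-c/k^2)\Big)\geq\frac{c}{\log n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:near}]
Put $p=\frac12+\delta$, and abbreviate $\PP_p=\PP_{p,s}$ and
$\theta(p)=\theta_3(p,s)$. The event $\{\rad\cC\geq n\}$ depends on at most
$Cn^2$ edges. So by~\eqref{eq:tail},
\[
\theta(p)\leq\PP_{1/2}(\rad\cC\geq n)+Cn^2\delta
\leq\theta(\tfrac12)+\frac C{\log n}+Cn^2\delta .
\]
Taking $n=\lceil\delta^{-1/3}\rceil$ gives the upper bound.

For the lower bound it suffices, by monotonicity, to consider small $\delta$.
Since $\PP_p(\rad\cC\geq n)\geq\PP_{1/2}(\rad\cC\geq n)$, we have
\begin{equation}\label{eq:nearlow}
\theta(p)\geq\theta(\tfrac12)+\frac c{\log n}-\PP_p(n\leq\rad\cC<\infty).
\end{equation}
We show that the last term is negligible when $n$ is a suitable power of
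$1/\delta$.

The correlation length of planar percolation is at most polynomial in
$1/\delta$~\cite{kesten}. That is, for some $\kappa>0$, the dual cluster of a
given face has diameter at least $m$ with $\PP_p$-probability at most
$C\exp(-c\delta^\kappa m)$. Put $\ell=\lceil\delta^{-\kappa-1}\rceil$ and
$n=\ell^5$. Let $Q$ be the event that, in each page, the dual cluster of every
face $(t,0)$ has diameter less than $\ell$ if $|t|\leq n$, and less than
$|t|/2$ if $|t|>n$. Then $\PP_p(Q^c)\leq Cne^{-c/\delta}$.

Call a spine vertex $x$ \emph{pinned} if each page contains an open path in
$[x-2\ell,x+2\ell]\times[0,2\ell]$ from $x$ to height $2\ell$, with no other
vertex on the spine. A square of side $2\ell$ is crossed vertically with
probability at least $c$. So, by translation invariance, $x$ is pinned with
probability at least $(c/\ell)^3$. These events are independent for
$x\in5\ell\ZZ$. Hence, outside an event of probability $2e^{-c\ell}$, there
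are pinned vertices $x^-\in[-n/2,0)$ and $x^+\in(0,n/2]$.

Suppose that these exist, that $Q$ occurs, and that $\cC$ is finite. No dual
cluster contains faces of the bottom row on both sides of $x^+$, or on both
sides of $x^-$: the cluster of $(t,0)$ is too small to get over the open path
if $|t|\leq n$, and too small to reach $[-n/2,n/2]$ if $|t|>n$. So the part of
a cut to the left of $x^\pm$ is again a cut, and a minimal cut cannot have
points on both sides of $x^\pm$. By Lemma~\ref{lem:cut}(b), all spine vertices
of $\cC$ lie in $[x^-,x^+]$.

If also $\rad\cC\geq n$, then some page with its spine edges removed has a
finite open cluster of diameter at least $n/2$ whose spine vertices form a
non-empty subset of $[-n/2,n/2]$. The outer boundary of this cluster is a dual
path which contradicts $Q$. Thus
\[
\PP_p(n\leq\rad\cC<\infty)\leq Cne^{-c/\delta}+2e^{-c\ell}.
\]
Since $\log n\asymp|\log\delta|$, the lower bound follows
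from~\eqref{eq:nearlow}.
\end{proof}

\subsection{The triangular lattice}

Turn each page into a half-plane of the triangular lattice by adding the edges
from $(t,y)$ to $(t+1,y+1)$. Let the sites be open independently, with
probability $s$ on the spine and $\frac12$ elsewhere. The following result
does not rely on~\eqref{eq:ip}.

\begin{theorem}\label{thm:tri}
If $s$ is close enough to $1$, then site percolation on the triangular book
with three pages has an infinite open cluster almost surely.
\end{theorem}

\begin{proof}
Give each page its own copy of the bottom row, and declare all sites of the
three half-planes open or closed by independent fair coins. Independently, let
each $t\in\ZZ$ be a death with probability $\eps$. Declare the spine site $t$
closed if $t$ is a death and all three of its copies are closed. This produces
the required model, with $s=1-\eps/8$.

Let the sites of each half-plane play the role of faces, and let a dual edge
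be an edge with two closed endpoints. Proposition~\ref{prop:arms} holds in
this setting: part (b) follows from \cite[Theorem~1.1]{dglz} and
quasi-multiplicativity, and (a) and (c) are in~\cite{nolin}.
Section~\ref{sec:fragments} and the proof of~\eqref{eq:W} use only that
proposition, planarity within a page, independence, and the Harris inequality.
They therefore apply unchanged.

Suppose that $(\cO,0)$ is open and $\cC$ is finite. In a given page, each
triangle has zero or two edges with exactly one endpoint in $\cC$. Following
such edges from triangle to triangle pairs up those which lie on the spine.
Along the way, their endpoints outside $\cC$ are closed, and consecutive ones
are equal or adjacent. Hence the closed spine sites with exactly one spine
neighbour in $\cC$ form a cut. It has an odd number of negative points, so it
contains a minimal cut $D$ with $\min D<0\leq\max D$. The
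bound~\eqref{eq:final} follows as before, and the zero--one law completes the
proof.
\end{proof}

\end{document}
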